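\documentclass{scrartcl}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\rev}[1]{{#1}^{\mathrm{rev}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the capabilities of valence grammars with arbitrary target sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A valence grammar multiplies monoid elements along a derivation and requires
the product to lie in a target set. For the target $\{1\}$, Zetzsche
characterized the monoids over which only context-free languages arise. We give
a characterization for every monoid and every target set. For finite monoids
with freely chosen targets, we obtain a dichotomy: a monoid in the variety $\DS$
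yields exactly the context-free languages, and any other monoid yields exactly
the matrix languages. For groups, we replace the cubic bound underlying
Zetzsche's construction by the order of the commutator subgroup, which is
optimal. Finally, we show that for the fixed target $\{0\}$, it is undecidable
whether a given finite monoid with zero yields only context-free languages.
\end{abstract}

\section{Introduction}

Valence grammars, introduced by P\u{a}un \cite{Pau80}, regulate context-free
derivations by means of a monoid. Every production carries a monoid element, and
the product of these elements, in the order of application, decides whether a
derivation counts. In the basic model, the product has to be $1$
\cite{FS02}. Fernau and Stiebe \cite{FS01} allowed it to lie in a prescribed
\emph{target set}, and Render and Kambites \cite{RK09} studied rational target
sets for automata. Target sets make the model very general. Taking a free monoid,
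for instance, one recovers grammars with an arbitrary control language.

The first question about such a mechanism is when it adds power. For the target
$\{1\}$, Zetzsche \cite[Theorem 12]{Z11} (see also \cite{Z16}) proved that
valence grammars over $M$ generate only context-free languages if and only if
every finitely generated submonoid of $M$ has finitely many right invertible
elements. He also proved that this is the case exactly when valence automata over
$M$ accept only regular languages. The core of his proof is that over a finite
group $H$, a derivation can be reordered so that it enters each subtree at most
$2(|H|^3+1)$ times. Salehi, D'Alessandro, and Say \cite{SDS17} later subdivided
the non-context-free case for the same target.

For other targets, automata and grammars behave differently. Finite monoids never
take automata beyond the regular languages, but they suffice to simulate matrix
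grammars \cite{FS97,FS01}, with a monoid that depends on the grammar. To our
knowledge, it was not known which monoids and targets preserve context-freeness,
even among finite monoids.

This work answers that question. We call a target set \emph{compressible} if,
roughly, every long alternating product $px_1y_1\cdots x_ny_n$ in it can be
interleaved with fewer alternations without leaving the set. Our results are as
follows.
\begin{itemize}
\item For any monoid $M$ and any $T\subseteq M$, valence grammars with target $T$
generate only context-free languages if and only if $T$ is recognizable and
compressible in every finitely generated submonoid (Theorem~\ref{thm:main}).
Zetzsche's characterization for grammars is the case $T=\{1\}$.
\item The bound $2(|H|^3+1)$ can be replaced by the order of the commutator
subgroup of $H$, and this is optimal (Theorem~\ref{thm:sharp}).
\item Valence grammars with target sets over a finite monoid $M$ generate exactly
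the context-free languages if $M\in\DS$, and exactly the matrix languages
otherwise (Theorem~\ref{thm:finite}). This also gives a characterization for
rational target sets in arbitrary monoids (Corollary~\ref{cor:rational}).
\item No decidable criterion exists for a fixed target, even for the target
$\{0\}$ in finite monoids with zero (Theorem~\ref{thm:undecidable}).
\end{itemize}

Valence trees, excursiveness, and the grammar construction in
Lemma~\ref{lem:grammar} are taken from \cite{Z11}. Compressibility resembles the
permutation property of Restivo and Reutenauer \cite{RR84}. The variety $\DS$ also
appears in the work of Amarilli and Paperman \cite[Theorem 6.1]{AP18} on the
multi-letter constrained shuffle problem. They proved that this problem is in NL
for transition monoids in the smaller variety $\mathbf{DO}$, which contains the
finite groups, and NP-complete outside $\DS$. Corollary~\ref{cor:shuffle} closes
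the gap between these two cases. Barloy, Cadilhac, and Ockerlund \cite{BCO26}
study a related question, in which the regular constraint sees only which of two
context-free processes is scheduled.

\section{Basic notions}

Let $M$ be a monoid. We say that $a$ \emph{divides} $b$ if $b\in MaM$. The empty
word is $\lambda$, and $\rev{u}$ is the reversal of $u$. For a submonoid $N$ and a
set $T\subseteq M$, two elements $a,b\in N$ are \emph{syntactically equivalent}
if $paq\in T\Leftrightarrow pbq\in T$ for all $p,q\in N$. The quotient monoid is
denoted by $\Syn(N,T)$. If it is finite, $T$ is \emph{recognizable in $N$}. For a
finite alphabet $X$ and a surjective homomorphism $\varphi:X^*\to N$, this holds
if and only if $\varphi^{-1}(T)$ is regular.

A \emph{valence grammar over $M$} is a context-free grammar whose productions
$(A\to w;h)$ carry \emph{valences} $h\in M$. Any occurrence of a nonterminal may be
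rewritten at any time, and erasing productions are allowed. The \emph{value} of a
derivation is the product of the valences in the order of application. With
\emph{target} $T$, the grammar generates the terminal words that have a derivation
with value in $T$.

A \emph{regularly controlled grammar} is a context-free grammar together with a
finite automaton whose edges are labeled by productions. Its derivations have to
follow an accepting path. These grammars generate exactly the \emph{matrix
languages} (with erasing, without appearance checking), which include the
non-context-free language $\{a^nb^nc^n\mid n\ge 1\}$ \cite{DP89}.

A \emph{valence tree} over $M$ is a finite rooted tree with a valence in $M$ at
each node. We write $U_t$ for the set consisting of the node $t$ and its
descendants. An \emph{evaluation} is a word $w$ that lists every node once, with
ancestors before descendants. Its \emph{value} is the product of the valences in
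this order, and is also called a value of the tree. The maximal nonempty factors
of $w$ over $U_t$ are the \emph{runs} of $t$, and $\rho(w,t)$ is their number. The
\emph{excursiveness} of $w$ is $\max_t\rho(w,t)$. We regard a derivation tree as a
valence tree whose nodes are the applications of productions. Its evaluations then
correspond to the derivations with that tree.

Consider a product
\begin{equation}\label{eq:product}
p\,x_1y_1x_2y_2\cdots x_ny_n
\end{equation}
of elements of a monoid $N$. A \emph{rearrangement} of it is a product of the same
$2n+1$ factors in which $p$ comes first, the $x_i$ keep their order, and the $y_i$
keep their order. Its \emph{width} is the number of maximal groups of consecutive
$x$-factors. Here the factors count as formal symbols, even when they equal $1$.
For $m\ge 1$, a set $T$ is \emph{$m$-compressible in $N$} if every product
\eqref{eq:product} with $n=m+1$ that lies in $T$ has a rearrangement of width at
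most $m$ that lies in $T$. It is \emph{compressible} if this holds for some $m$.

If $T$ is $m$-compressible, then for every $n>m$, a product \eqref{eq:product} in
$T$ has a rearrangement in $T$ of width less than $n$. To see this, absorb the
first $n-m-1$ pairs into $p$. Moreover, $m$-compressibility passes to submonoids,
and $T$ is $m$-compressible in $N$ if and only if the image of $T\cap N$ is
$m$-compressible in $\Syn(N,T)$.

\section{A dichotomy of finite monoids}

A finite monoid belongs to $\DS$ if the divisors of each idempotent form a
submonoid. This is equivalent to the usual definition, namely that every regular
$\mathcal{D}$-class is a subsemigroup \cite[Chapter 8]{Alm94}. Finite groups and
finite commutative monoids are examples. In this section, we show that $\DS$
consists of those finite monoids in which all subsets are compressible.

We use one kind of rearrangement. For $1\le i<n$, put $z_i=y_ix_{i+1}$ and
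$z'_i=x_{i+1}y_i$, so that \eqref{eq:product} reads $px_1z_1\cdots z_{n-1}y_n$.
Replacing $z_i$ by $z'_i$ is called \emph{flipping} $i$. Flipping any nonempty set
of indices gives a rearrangement of width less than $n$, because $x_i$ and
$x_{i+1}$ become adjacent for the least flipped $i$.

\begin{lemma}\label{lem:group}
Let $H$ be a group whose commutator subgroup $[H,H]$ has finite order $m$. Then
every subset of $H$ is $m$-compressible.
\end{lemma}
\begin{proof}
Let $n=m+1$. The $m+1$ elements $(z'_1\cdots z'_i)(z_1\cdots z_i)^{-1}$,
$0\le i\le m$, lie in $[H,H]$. Hence two of them coincide, say those for $i<j$.
This means $z'_{i+1}\cdots z'_j=z_{i+1}\cdots z_j$. Flipping $i+1,\ldots,j$
therefore preserves the product.
\end{proof}

\begin{lemma}\label{lem:ds}
If $M\in\DS$, then every subset of $M$ is compressible.
\end{lemma}
\begin{proof}
Choose $k\ge1$ such that $s^k$ is idempotent for all $s\in M$. We first show that
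\begin{equation}\label{eq:ds}
(ese)^k=e\quad\text{whenever $e$ is idempotent and $s$ divides $e$.}
\end{equation}
Since $M\in\DS$, the idempotent $f=(ese)^k$ divides $e$, say $e=ufv$. As $f=efe$,
we have $e=(eue)f(eve)$. Thus $f$ divides the identity of the finite monoid $eMe$
and is invertible there. An invertible idempotent is the identity, so $f=e$.

Given a product \eqref{eq:product}, color each pair $i<j$ in $\{0,\ldots,n-1\}$ by
$(z_{i+1}\cdots z_j,\ z'_{i+1}\cdots z'_j)$. By Ramsey's theorem, for some $n$
depending only on $M$, there are always indices $i_0<\cdots<i_{3k}$ all of whose
pairs have the same color $(e,s)$. Then $e$ is idempotent. The element $s$ is a
product of factors $x_{i+1}$, $y_i$ with $i_0<i\le i_1$. Each of these divides
$e$, and hence so does $s$. Flip all indices in the intervals
$(i_1,i_2],(i_4,i_5],\ldots,(i_{3k-2},i_{3k-1}]$. This replaces the subproduct
$e^{3k}=e$ by $(ese)^k$, which equals $e$ by \eqref{eq:ds}.
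\end{proof}

\begin{lemma}\label{lem:notds}
Let $M$ be a finite monoid outside $\DS$. Then there are a homomorphism
$\psi:\{\alpha,\beta\}^*\to M$ and an element $g\in M$ with the following
property. A nonempty word $w$ with equally many $\alpha$'s and $\beta$'s satisfies
$\psi(w)=g$ if and only if $w\in(\alpha\beta)^+$.
\end{lemma}
\begin{proof}
There is an idempotent $e=usv=u'tv'$ such that $st$ does not divide $e$. Put
\[ a=tv'eus,\qquad b=veu',\qquad g=ab=tv'eu'. \]
Then $g$ is idempotent, and it divides $e$ because $u'gtv'=e$. Since $st$ divides
$aa$, the element $aa$ does not divide $g$. Let $\psi(\alpha)=a$ and
$\psi(\beta)=b$. All words in $(\alpha\beta)^+$ have the image $g$. Conversely,
$\psi(w)=g$ implies $\psi(w\alpha\beta)=g$, so $w\alpha\beta$ has no factor
$\alpha\alpha$. Hence every $\alpha$ in $w$ is followed by a $\beta$ in $w$. As the
two letters occur equally often, $w\in(\alpha\beta)^+$.
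\end{proof}

\begin{theorem}\label{thm:dichotomy}
If a finite monoid belongs to $\DS$, then all of its subsets are compressible.
Otherwise, it has a singleton subset that is not compressible.
\end{theorem}
\begin{proof}
The first statement is Lemma~\ref{lem:ds}. For the second, take $g$ and $\psi$
from Lemma~\ref{lem:notds} and let $p=1$, $x_i=\psi(\alpha)$, and
$y_i=\psi(\beta)$. For every $n$, the only rearrangement with value $g$ is the
product \eqref{eq:product} itself.
\end{proof}

\section{Capabilities of valence grammars with a fixed target}

In this section, we determine when a given target preserves context-freeness. For
necessity, we use a grammar with two independent branches. A context-free grammar
for its language can pass only finitely much information between them, and this
will allow us to shorten one branch at a time.

\begin{lemma}\label{lem:rectangle}
Let $X$ be an alphabet without the symbols $\#$ and $\$$, and let
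$R\subseteq X^*\times X^*$. Suppose that one of the languages
\[ K_1=\{u\#v\$\rev{u}\mid (u,v)\in R\},\qquad
   K_2=\{u\#\rev{u}\$v\mid (u,v)\in R\} \]
is context-free. Then $R$ is a finite union of sets of the form $U\times V$. In
particular, there are only finitely many sets $\{u\mid (u,v)\in R\}$ with
$v\in X^*$.
\end{lemma}
\begin{proof}
Take a grammar in Chomsky normal form for the language, with start symbol $S$. In a
derivation tree, let $Z\to Z_1Z_2$ be the production at the lowest common ancestor
of the leaves $\#$ and $\$$. The derived word decomposes as $\ell w_1w_2r$, where
$S\Rightarrow^*\ell Zr$ and $Z_i\Rightarrow^*w_i$, and where $w_1$ contains $\#$
and $w_2$ contains $\$$.

Fix this production, and let $C$, $W_1$, and $W_2$ be the sets of all $(\ell,r)$,
$w_1$, and $w_2$ that occur with it. Every triple in $C\times W_1\times W_2$ gives
a word of the language, and hence a pair $(u,v)\in R$. It suffices to show that $u$
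and $v$ depend on disjoint sets of components of the triple. The pairs belonging
to one production then form a set $U\times V$.

In $K_1$, the word $u$ can be read off from $\ell w_1$ and also from $w_2r$. It
thus depends neither on $w_2$ nor on $w_1$, whereas $v$ can be read off from
$w_1w_2$. In $K_2$, the word $u$ can be read off from $\ell w_1$ and also from
$w_1w_2$. It thus depends only on $w_1$, whereas $v$ can be read off from $w_2r$.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $N$ be finitely generated, and suppose that valence grammars over $N$ with
target $T$ generate only context-free languages. Then $T$ is recognizable and
compressible in $N$.
\end{lemma}
\begin{proof}
Let $\varphi:X^*\to N$ be a surjective homomorphism with $X$ finite. The
productions
\[ (S\to xSx;\varphi(x)),\quad (S\to\#A\$;1),\quad (A\to xA;\varphi(x)),\quad
   (A\to\lambda;1) \]
for $x\in X$ generate $K_1$ for the relation $R=\{(u,v)\mid\varphi(uv)\in T\}$. By
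Lemma~\ref{lem:rectangle}, the language $\varphi^{-1}(T)$ has finitely many right
quotients and is therefore regular. Thus $T$ is recognizable.

Passing to $\Syn(N,T)$ changes neither the class of generated languages nor
compressibility. We may therefore assume that $N$ is finite, and use it as an
alphabet. For $p\in N$, let $R_p$ consist of all $(u,v)\in N^*\times N^*$ such that
$p$ times the product of some interleaving of $u$ and $v$ lies in $T$. The
productions
\[ (S\to A\$B;p),\quad (A\to xAx;x),\quad (A\to\#;1),\quad (B\to xB;x),\quad
   (B\to\lambda;1) \]
for $x\in N$ generate $K_2$ for $R_p$. By Lemma~\ref{lem:rectangle}, there is an
$m$ such that for all $p\in N$ and $v\in N^*$, some word $v'$ with $|v'|<m$
satisfies
\begin{equation}\label{eq:short}
(u,v)\in R_p\iff(u,v')\in R_p\qquad\text{for all $u\in N^*$.}
\end{equation}

Now suppose that \eqref{eq:product} lies in $T$, and let $u$ and $v$ be the words
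$x_1\cdots x_n$ and $y_1\cdots y_n$. Then $(u,v)\in R_p$, and so $(u,v')\in R_p$.
An interleaving that witnesses the latter cuts $u$ into at most $m$ factors.
Multiplying out each of them gives a word $u'$ with $|u'|\le m$ and
$(u',v')\in R_p$. Applying \eqref{eq:short} again, we obtain $(u',v)\in R_p$. In a
witnessing interleaving of $u'$ and $v$, replace each letter of $u'$ by the factor
of $u$ that it came from. The result is a rearrangement of width at most $m$ that
lies in $T$.
\end{proof}

For sufficiency, we extend compressibility from two sequences to whole trees. We
say that $T$ is \emph{$m$-bounded in $N$} if every valence tree over $N$ with a
value in $T$ has an evaluation of excursiveness at most $m$ whose value is in $T$.

\begin{lemma}\label{lem:trees}
If $T$ is $m$-compressible in $N$, then it is $m$-bounded in $N$.
\end{lemma}
\begin{proof}
Start with an evaluation $w$ whose value is in $T$. We treat the nodes one by one,
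each after all of its descendants. Let $t$ be the current node and suppose that
$n=\rho(w,t)>m$. Write $w=y_0x_1y_1\cdots x_ny_n$, where the $x_i$ are the runs of
$t$. Apply compressibility to the values of these factors, with $y_0$ in the role
of $p$. Rearranging the factors accordingly gives a word $w'$ with value in $T$ and
$\rho(w',t)<n$.

The word $w'$ is an evaluation. Indeed, the order within $U_t$ and the order within
its complement are unchanged. If a node in $U_t$ is comparable to a node outside,
then the latter is a proper ancestor of $t$. It thus occurs in $y_0$, which still
comes first.

Let $s$ be a node treated before $t$. Either $U_s\subseteq U_t$, and each run of
$s$ in $w$ lies in some $x_i$, or $U_s\cap U_t=\emptyset$, and each run of $s$
lies in some $y_i$. In both cases, these runs remain contiguous in $w'$, so that
$\rho(w',s)\le\rho(w,s)$. Repeating the step, we achieve $\rho(w,t)\le m$ and keep
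the bound for all nodes treated earlier.
\end{proof}

\begin{lemma}\label{lem:grammar}
If $T$ is recognizable and $m$-bounded in $N$, then valence grammars over $N$ with
target $T$ generate only context-free languages.
\end{lemma}
\begin{proof}
Passing to $\Syn(N,T)$, we may assume that $N$ is finite. A \emph{profile} is a
sequence of between $1$ and $m$ elements of $N$. We say that a profile $\sigma$
\emph{arises from} $h\in N$ and profiles $\sigma_1,\ldots,\sigma_r$ if it can be
obtained as follows. Write $h$, followed by an interleaving of
$\sigma_1,\ldots,\sigma_r$. Then cut this sequence into nonempty pieces and
multiply out each piece. In a valence tree, we define recursively that a profile is
\emph{feasible} at a node if it arises from the valence of that node and from
feasible profiles at its children, one for each child.

We claim that a tree has a value in $T$ if and only if a profile $(c)$ with
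$c\in T$ is feasible at its root. If $\sigma$ is feasible at $t$, then the subtree
at $t$ has an evaluation that can be cut into factors whose values are the entries
of $\sigma$. This follows by induction, interleaving the factors obtained for the
children. Conversely, take an evaluation with value $c\in T$ and excursiveness at
most $m$. Assign to each node the sequence of the values of its runs. The runs of
$t$ are concatenations of $t$ itself, which comes first, and of the runs of its
children. Hence the assigned profiles are feasible, and the root receives $(c)$.

Given a valence grammar with start symbol $S$, we build a context-free grammar
whose nonterminals are a new start symbol $S'$ and the pairs $(A,\sigma)$ of a
nonterminal and a profile. It has the productions $S'\to(S,(c))$ for $c\in T$. For
each production $(A\to w_0B_1w_1\cdots B_rw_r;h)$, where the $B_i$ are nonterminals
and the $w_i$ are terminal words, it has
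\[ (A,\sigma)\to w_0(B_1,\sigma_1)w_1\cdots(B_r,\sigma_r)w_r \]
whenever $\sigma$ arises from $h$ and $\sigma_1,\ldots,\sigma_r$. By the claim, the
two grammars generate the same language.
\end{proof}

\begin{theorem}\label{thm:main}
For a monoid $M$ and a set $T\subseteq M$, the following conditions are equivalent:
\begin{enumerate}
\item Valence grammars over $M$ with target $T$ generate only context-free
languages.
\item In every finitely generated submonoid of $M$, the set $T$ is recognizable and
compressible.
\item In every finitely generated submonoid of $M$, the set $T$ is recognizable and
$m$-bounded for some $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
The valences of a grammar lie in a finitely generated submonoid. Hence
Lemmas~\ref{lem:necessary}, \ref{lem:trees}, and~\ref{lem:grammar} give the
implications $1\Rightarrow2\Rightarrow3\Rightarrow1$.
\end{proof}

Valence automata, that is, finite automata with valences on their edges, accept only
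regular languages with target $T$ if and only if $T$ is recognizable in every
finitely generated submonoid. Indeed, a one-state automaton accepts
$\varphi^{-1}(T)$, and a finite syntactic monoid can be stored in the states. Thus
compressibility is precisely the additional requirement for grammars.

For $T=\{1\}$, this requirement is automatic. By \cite[Theorem 3]{Z11}, every
monoid $N$ is of one of two kinds. In the first, there are infinitely many right
invertible elements with pairwise disjoint sets of right inverses, and so $\{1\}$
is not recognizable. In the second, the divisors of $1$ are the right invertible
elements and form a finite group $H$. Then all other elements are syntactically
equivalent, so $\{1\}$ is recognizable. It is also $|[H,H]|$-compressible by
Lemma~\ref{lem:group}, since all factors of a product equal to $1$ lie in $H$. We
have recovered the characterization of \cite{Z11}, with the following bound.

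\begin{theorem}\label{thm:sharp}
Let $H$ be a group with $|[H,H]|=m<\infty$. Every value of a valence tree over $H$
is the value of an evaluation of excursiveness at most $m$. For each $m\ge1$, there
is a finite group with $|[H,H]|=m$ for which this bound cannot be lowered. For odd
$m$, there is such a group of order $2m$.
\end{theorem}
\begin{proof}
For the upper bound, apply Lemmas~\ref{lem:group} and~\ref{lem:trees} to
singletons.

Let $H$ be the dihedral group of order $4m$, generated by involutions $a,b$ such
that $ab$ has order $2m$. Its commutator subgroup $\langle(ab)^2\rangle$ has order
$m$. Below a root of valence $1$, attach a chain of $m$ nodes of valence $a$ and a
chain of $m-1$ nodes of valence $b$. The Cayley graph of $H$ is a cycle of length
$4m$, so $(ab)^{m-1}a$ is the only word of length $2m-1$ with its value. An
evaluation with this value thus enters the first chain $m$ times.

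If $m$ is odd, the central involution $(ab)^m$ is not in $[H,H]$. All values of the
tree lie in one coset of $[H,H]$, so they remain distinct modulo this involution.
The quotient has order $2m$ and a commutator subgroup of order $m$.
\end{proof}

\section{Capabilities of valence grammars over finite monoids}

We now let the target vary with the grammar. By Theorems~\ref{thm:dichotomy}
and~\ref{thm:main}, a finite monoid then preserves context-freeness if and only if
it is in $\DS$. In this section, we show that every other finite monoid already
yields all matrix languages.

Lemma~\ref{lem:notds} only allows us to enforce that two symbols alternate. Hence
the name of a production has to be transmitted in unary, without other parts of the
sentential form interfering. Unary blocks play a similar role in the NP-hardness
proofs for shuffle problems in \cite{WH84,AP18}.

\begin{lemma}\label{lem:matrix}
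Let $M$ be a finite monoid outside $\DS$, and let $g$ be as in
Lemma~\ref{lem:notds}. Then every matrix language is generated by a valence grammar
over $M$ with target $\{g\}$.
\end{lemma}
\begin{proof}
Take a regularly controlled grammar with start symbol $S$ and initial state $q_0$.
Number its edges $1,\ldots,s$, and let edge $i$ lead from $p_i$ to $q_i$ with the
label $A_i\to w_i$. Put $d=4s+2$, $K=6s+3$, and $k_i=K+2i$.

The nonterminals of the valence grammar are the old nonterminals, the states, a new
start symbol $S'$, and auxiliary symbols. It has the productions $(S'\to q_0S;1)$
and $(q\to\lambda;1)$ for every final state $q$. For each $i$, it also has two
chains of productions, each passing through its own auxiliary symbols:
\begin{itemize}
\item A \emph{round of type $i$} rewrites $p_i$ into $q_i$. Its steps are labeled
$\alpha^{k_i}\beta^d\alpha^d\beta^{k_i}$.
\item A \emph{job of type $i$} rewrites $A_i$ into $w_i$. Its steps are labeled
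$\beta^{k_i}\alpha^d\beta^d\alpha^{k_i}$.
\end{itemize}
A step labeled $\gamma$ has the valence $\psi(\gamma)$. Rounds take place one after
another, but jobs may overlap. In a terminal derivation, all rounds and jobs are
completed and there is at least one job. Its labels thus form a nonempty word with
equally many $\alpha$'s and $\beta$'s. By Lemma~\ref{lem:notds}, the derivation has
value $g$ if and only if this word is in $(\alpha\beta)^+$.

To simulate the use of edge $i$, run a round and a job of type $i$ side by side. At
each position, one of them has an $\alpha$ and the other a $\beta$, and we perform
the $\alpha$ first. Hence all words of the controlled grammar are generated.

Conversely, consider a terminal derivation whose labels form a word in
$(\alpha\beta)^+$. At each moment, let the \emph{height} be the number of
$\alpha$'s minus the number of $\beta$'s performed so far by rounds. Let the
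\emph{load} of a job be the number of $\beta$'s minus the number of $\alpha$'s that
it has performed. Since the labels alternate, we always have
\begin{equation}\label{eq:load}
\text{total load}\ \le\ \text{height}\ \le\ \text{total load}+1.
\end{equation}
The load of a job is positive while the job is in progress and zero otherwise. The
height is at most $K+2s$, and it is zero between rounds. Therefore, each job takes
place within a single round. Each round contains at least one job, because it
reaches a height greater than $1$.

We claim that each round contains only one job. Consider a job of type $j$. Its
load equals $k_j$ at two moments $t_1<t_2$, its \emph{peaks}. During $[t_1,t_2]$,
its load is at least $K-d>2s$. By \eqref{eq:load}, every other job then has a load
less than $K$, and so it has no peak in $[t_1,t_2]$. It follows that the intervals
between the peaks of distinct jobs are disjoint.

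Throughout $[t_1,t_2]$, each other job is thus either before its first peak, so
that its load does not decrease, or after its second peak, so that its load does not
increase. At $t_1$ and at $t_2$, the other jobs have a total load of at most $2s$.
Hence their total load is at most $4s$ during the whole interval. When our job has
load $k_j-d$ between its peaks, the height is therefore at most
$k_j-d+4s+1<k_j$. At $t_1$ and $t_2$, however, the height is at least $k_j$. So the
height falls and then rises within $[t_1,t_2]$, and this interval contains the last
step of the factor $\beta^d$ of the round. As this holds for every job in the round
and the intervals are disjoint, the claim follows.

If a round of type $i$ contains a job of type $j$, then \eqref{eq:load} now gives
$k_j\le k_i\le k_j+1$, and hence $i=j$. The rounds therefore trace an accepting
path, and the jobs apply the productions on this path one after another. The
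derived word is thus generated by the controlled grammar.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $M$ be a finite monoid. If $M\in\DS$, then valence grammars over $M$ with
arbitrary target sets generate exactly the context-free languages. Otherwise, they
generate exactly the matrix languages, and one fixed singleton target suffices for
this.
\end{theorem}
\begin{proof}
Every context-free language is generated with the target $\{1\}$, so the first
statement follows from Lemma~\ref{lem:ds} and Theorem~\ref{thm:main}. A valence
grammar over $M$ is a regularly controlled grammar with the state set $M$. Hence
the second statement follows from Lemma~\ref{lem:matrix}.
\end{proof}

In particular, the six-element syntactic monoid of $(ab)^*$ suffices for all matrix
languages. For infinite monoids, a natural choice of targets is the family of
\emph{rational} sets, the homomorphic images of regular languages.

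\begin{corollary}\label{cor:rational}
Valence grammars over a monoid $M$ with rational target sets generate only
context-free languages if and only if $\Syn(N,T)$ is a finite monoid in $\DS$ for
every finitely generated submonoid $N$ and every rational subset $T$ of $N$.
\end{corollary}
\begin{proof}
Given a grammar and a rational target $T$, there is a finitely generated submonoid
$N$ that contains the valences and in which $T$ is rational. Applying
Theorem~\ref{thm:finite} to $\Syn(N,T)$ proves sufficiency. Conversely, if only
context-free languages are generated, then $\Syn(N,T)$ is finite by
Lemma~\ref{lem:necessary}. Since $N$ is finitely generated, every syntactic class is
the image of a regular language and can thus serve as a target. Lifting valences to
$N$ and applying Theorem~\ref{thm:finite} shows that $\Syn(N,T)\in\DS$.
\end{proof}

\begin{corollary}\label{cor:shuffle}
Let $M\in\DS$ and $T\subseteq M$. The set of all words $w_1\#\cdots\#w_n$ with
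$w_i\in M^*$ such that some interleaving of $w_1,\ldots,w_n$ has its product in $T$
is regular.
\end{corollary}
\begin{proof}
Take a path of $n$ nodes of valence $1$, and attach a chain with the valences $w_i$
below the $i$-th node. The values of this tree are the products of the
interleavings. By Lemmas~\ref{lem:ds} and~\ref{lem:trees}, $T$ is $m$-bounded for
some $m$, so the claim in the proof of Lemma~\ref{lem:grammar} applies. A finite
automaton reading from right to left can maintain two sets of feasible profiles:
one for the current node of the current chain, and one for the most recently
completed node of the path. At the end, it checks the set at the root.
\end{proof}

An instance of the multi-letter constrained shuffle problem of \cite{AP18} takes
this form once its labels are evaluated in the transition monoid. The problem is
therefore in NL for all transition monoids in $\DS$, and by
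\cite[Theorem 6.1]{AP18} it is NP-complete for all others.

\section{Undecidability for a fixed target}

Membership in $\DS$ is decidable, but an individual target can be compressible in a
monoid outside $\DS$. One would therefore like an effective version of
Theorem~\ref{thm:main} for finite monoids. In this section, we show that there is
none. We reduce from the tiling problem of the hyperbolic plane, using a hierarchy
of markers in the spirit of Robinson \cite{Rob71}.

A \emph{tile system of arity $q$} consists of a finite set $D$ and relations
$R_h\subseteq D^2$ and $R_v\subseteq D^{q+1}$. A \emph{tiling} is a map
$\tau:\N\times\Z\to D$ such that, for all $n$ and $j$,
\[ (\tau(n,j),\tau(n,j+1))\in R_h,\qquad
   (\tau(n+1,j),\tau(n,qj),\ldots,\tau(n,qj+q-1))\in R_v. \]
By compactness, a tiling exists if and only if every finite complete $q$-ary tree
can be labeled so that neighbors on a level satisfy $R_h$ and each inner node with
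its children satisfies $R_v$. For $q=2$, this is the tiling problem for the binary
pentagonal tessellation of the hyperbolic plane. Kari \cite{Kar07} proved it
undecidable (see also Margenstern \cite{Mar08}). Combining a tile and its two
children into one tile gives the following form.

\begin{lemma}[Kari]\label{lem:kari}
It is undecidable whether a given tile system of arity $4$ has a tiling.
\end{lemma}

Fix such a system and let $\Delta=D\cup\{2,3\}$, a disjoint union. The elements of
$D$ have \emph{color} $1$, and the letters $2$ and $3$ are their own colors. A
sequence $s\in\Delta^\Z$ is \emph{framed} if, up to a shift, it is a concatenation
of \emph{frames} $d_j\,2\,3\,h_j$ with $d_j\in D$ and $h_j\in\Delta$. The color
pattern $123$ then occurs only at the beginnings of frames. Hence the \emph{cells}
$(d_j,h_j)$ and the \emph{derived sequence} $s'=(h_j)_{j\in\Z}$ are determined up to
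a shift. A sequence is framed as soon as each of its factors of length $7$ occurs in
a framed sequence, because the pattern $123$ then occurs and repeats every four
positions in both directions.

Seven cells $(d_1,h_1),\ldots,(d_7,h_7)$ form a \emph{fault} if one of the
following holds:
\begin{itemize}
\item $h_1\cdots h_7$ occurs in no framed sequence.
\item $(d_1,d_2)\notin R_h$.
\item $h_1h_2h_3$ has the colors $123$ and $(h_1,d_1,d_2,d_3,d_4)\notin R_v$.
\end{itemize}
If no seven consecutive cells of a framed sequence $s$ form a fault, then $s'$ is
framed. We call $s$ \emph{perfect} if all of $s^{(0)}=s$, $s^{(1)}=s'$,
$s^{(2)}=s'',\ldots$ are framed and have no faults.

A perfect sequence exists if and only if a tiling exists. Given a perfect $s$, take
the letters $d_j$ of $s^{(n)}$ as the tiles of level $n$. Each tile of level $n+1$
is some $h_j$ of $s^{(n)}$, and we give it the children $d_j,\ldots,d_{j+3}$. This
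labels trees of every height. Conversely, given $\tau$, define
\[ s^{(n)}_{4j}=\tau(n,j),\quad s^{(n)}_{4j+1}=2,\quad s^{(n)}_{4j+2}=3,\quad
   s^{(n)}_{4j+3}=s^{(n+1)}_j. \]
This determines all positions except $-1$, where we put $s^{(n)}_{-1}=2$.

We now express perfectness by finitely many forbidden patterns. The \emph{$k$-th
diagonal} of sequences $s,t$ is the sequence of pairs $(s_i,t_{i+k})$, $i\in\Z$. A
pair is \emph{silent} if its two letters have the same color. The \emph{trace} of a
diagonal is obtained by deleting the silent pairs. Consider all words
\begin{equation}\label{eq:pattern}
\Bigl(\prod_{j=1}^{7}(d_j,3)(2,u_j)(3,v_j)(h_j,2)\Bigr)(d_8,3),
\end{equation}
where $(d_1,h_1),\ldots,(d_7,h_7)$ form a fault, $u_j\in\Delta$, and
$v_j,d_8\in D$. Let $\Phi$ be the finite set obtained from these words by deleting
the silent pairs and optionally exchanging the two components throughout. We call
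$(s,t)$ \emph{admissible} if $s$ and $t$ are framed and no trace has a factor in
$\Phi$.

\begin{lemma}\label{lem:admissible}
An admissible pair exists if and only if a tiling exists.
\end{lemma}
\begin{proof}
On a diagonal that aligns the frames of $s$ and $t$, the first three pairs of each
frame are silent. The traces of these diagonals are thus exactly the traces of
$(s',t')$. A diagonal that offsets the frames by two positions is a concatenation of
words $(d_j,3)(2,u_j)(3,v_j)(h_j,2)$, where the $(d_j,h_j)$ are the cells of $s$.
With the components exchanged, the same holds for the cells of $t$.

Let $(s,t)$ be admissible. By the second observation, $s$ and $t$ have no faults, so
$s'$ and $t'$ are framed. By the first, $(s',t')$ is admissible. Induction shows
that $s$ is perfect.

Conversely, let $s$ be perfect. We show that $(s,s)$ is admissible. Its $0$-th
diagonal has an empty trace. If $4\nmid k$, then its diagonal $4^nk$ has the same
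trace as the $k$-th diagonal of $(s^{(n)},s^{(n)})$. In each frame, the latter has
the following colors, where $*$ is arbitrary:
\[ \begin{array}{ll}
k\equiv1\pmod 4:&(1,2)(2,3)(3,*)(*,1),\\
k\equiv2\pmod 4:&(1,3)(2,*)(3,1)(*,2),\\
k\equiv3\pmod 4:&(1,*)(2,1)(3,2)(*,3).
\end{array} \]
Every word in $\Phi$ contains pairs of the colors $(1,3)$ and $(3,1)$, which rules
out odd $k$. For $k\equiv2$, these colors occur only at the first and third
positions of a frame. Moreover, the only silent pair here and in
\eqref{eq:pattern} is $(2,2)$, so the deleted pairs can be restored uniquely. A
factor from $\Phi$ would therefore exhibit a fault in $s^{(n)}$, which is
impossible.
\end{proof}

Next, we turn the forbidden patterns into a target set. Consider the directed graph
with the vertices $(0,d)$ for $d\in D$, $(1,2)$, $(2,3)$, and $(3,h)$ for
$h\in\Delta$. It has an edge from each vertex with first component $i$ to each
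vertex with first component $i+1\bmod 4$. The second components along its
bi-infinite paths spell the framed sequences, and the length of every closed path is
divisible by $4$.

Let $X$ and $Y$ be disjoint copies of the edge set, and let
$\Gamma=X\cup Y\cup\{\#,\$\}$. A word $xy\in XY$ \emph{represents} the pair formed
by the letter at the end vertex of $x$ and the letter at the start vertex of $y$.
Let $B\subseteq XY$ consist of the words that represent silent pairs. Let $F$ be the
union of the following finitely many languages:
\begin{enumerate}
\item[(F1)] $xY^*x'$ for $x,x'\in X$ such that $xx'$ is not a path, and $yX^*y'$ for
$y,y'\in Y$ such that $yy'$ is not a path;
\item[(F2)] $c_1B^*c_2\cdots B^*c_r$, where $c_1,\ldots,c_r\in XY$ represent the
successive pairs of a word in $\Phi$;
\item[(F3)] $\#(XY)^*\$$.
\end{enumerate}
Finally, put $I=\Gamma^*F\Gamma^*$. Here (F3) demands many alternations, while (F1)
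and (F2) offer ways to avoid them. The language $(ab)^*+A^*aaA^*$ of \cite{AP18} is
a simple instance of this effect.

\begin{lemma}\label{lem:ideal}
The set $I$ is compressible in $\Gamma^*$ if and only if there is no admissible
pair.
\end{lemma}
\begin{proof}
Let $(s,t)$ be admissible. For any $n$, take paths $x_1\cdots x_n\in X^n$ and
$y_1\cdots y_n\in Y^n$ that spell factors of $s$ and $t$. The product
$\#\,x_1y_1\cdots x_n(y_n\$)$ lies in $I$. No rearrangement has a factor of the form
(F1). Nor does it have one of the form (F2), because every factor in $(XY)^+$
represents a factor of a diagonal of $(s,t)$. So a rearrangement in $I$ has a factor
of the form (F3), which forces width $n$. Thus $I$ is not compressible.

Now suppose that there is no admissible pair. By compactness, there is an $\ell$
such that any two paths in $X^\ell$ and $Y^\ell$ have factors of equal length that,
interleaved letter by letter, give a word of the form (F2). Let $n$ be sufficiently
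large in terms of $\ell$ and $\Phi$. Assume that $w=px_1y_1\cdots x_ny_n\in I$, with
factors in $\Gamma^*$, has no rearrangement in $I$ of width less than $n$.

We call $x_1,y_1,\ldots,y_{n-1},x_n$ the \emph{blocks}. Exchanging two adjacent
blocks lowers the width and thus gives a word outside $I$. Consequently, no block is
empty, and every occurrence in $w$ of a word from $F$ meets at least one of any two
adjacent blocks. Such an occurrence therefore contains all but at most four blocks.
In particular, $w$ has no factor of length $3$ in $F$.

Fix an occurrence $f$ of a word from $F$. The expressions (F1)--(F3) have boundedly
many letters and stars. As $n$ is large, one starred part of $f$ contains $2\ell+6$
consecutive blocks. Let $z$ be their concatenation. This part is not $X^*$ or $Y^*$,
since exchanging two of these blocks would preserve the form of $f$. Hence it is
$B^*$ or $(XY)^*$, and $z$ alternates between $X$ and $Y$. The projections of $z$ to
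$X$ and to $Y$ are paths, because there is no factor of length $3$ of the form (F1).

Let $b,b'$ be adjacent blocks of $z$, neither of which is among its first two or
last two blocks. We claim that both are single letters. Letters from both $X$ and
$Y$ occur in $z$ before $bb'$ and after it. After exchanging $b$ and $b'$, the
projections of $z$ are still paths, since otherwise a factor of the form (F1) would
appear. Hence, if $b$ and $b'$ both contain letters from $X$, then their projections
to $X$ are closed paths at one common vertex. The same holds for $Y$.

Suppose that $b$ or $b'$ has length at least $2$. It then contains letters from both
alphabets, so one of $X,Y$ occurs in both blocks. Each block thus has at least four
letters from that alphabet, and so contains letters from the other alphabet as well.
Therefore, all four projections are closed paths, and their lengths are divisible by
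$4$. The lengths of the two projections of a block differ by at most one, so they
are equal. It follows that $b$ and $b'$ have even length and begin with letters from
the same alphabet.

If they begin in $X$, the exchange merely permutes the two-letter words that make up
the starred part. If they begin in $Y$, it changes only the three words $xy$ that
cross the boundaries of $b$ and $b'$. Both before and after the exchange, each such
$x$ ends at the common vertex of the closed paths in $X$, and each such $y$ starts at
the common vertex of the closed paths in $Y$. So the represented pairs stay the
same. In either case, the exchange preserves the form of $f$. This contradiction
proves the claim.

Hence $z$ contains $2\ell$ consecutive blocks that are single letters. One of the
sequences $(x_i)$ and $(y_i)$ thus contains a path from $X^\ell$ as consecutive
one-letter factors, and the other contains a path from $Y^\ell$ in the same way.
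Select the factors of these paths given by the choice of $\ell$. After $p$, place
all $x_i$ that precede the selected ones, then all $y_i$ that precede the selected
ones, then the selected letters alternately, then the remaining $x_i$, and then the
remaining $y_i$. This rearrangement has a factor of the form (F2) and width at most
$\ell+2<n$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:undecidable}
Given a finite monoid $M$ with zero, it is undecidable whether valence grammars over
$M$ with target $\{0\}$ generate only context-free languages.
\end{theorem}
\begin{proof}
From a tile system, we can compute the syntactic monoid $M$ of the regular language
$I$. Since $I$ is a nonempty ideal, it is a single syntactic class, namely the zero
of $M$. By Theorem~\ref{thm:main}, the target $\{0\}$ yields only context-free
languages if and only if $I$ is compressible. By Lemmas~\ref{lem:ideal}
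and~\ref{lem:admissible}, this holds if and only if there is no tiling. The latter
is undecidable by Lemma~\ref{lem:kari}.
\end{proof}

In a finite monoid, $m$-compressibility is decidable for each $m$. Hence no
computable function of $|M|$ bounds the least $m$ for which a compressible target
$\{0\}$ is $m$-compressible. For the target $\{1\}$, in contrast,
Lemma~\ref{lem:group} gives $m\le|M|$.

\end{document}
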